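\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\title{The number of large orbits on Markoff-type K3 surfaces\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the number of large orbits of $\FF_q$-points on the K3 surface $\WW_k : x^2 + y^2 + z^2 + x^2y^2z^2 = kxyz$ under the group generated by its three involutions and its evident symmetries. O'Dorney showed that $\WW_4(\FF_q)$ falls into two invariant halves when $q \equiv 1$ mod $8$. We prove that each half is a single orbit, up to $O(q^{2-1/22})$ points, and that in every case not isomorphic to this one, a single orbit contains all but $O(q^{2-1/22})$ points of the surface. The bounds are uniform in $k \neq 0$ and in the odd prime power $q$. This proves a conjecture of Fuchs, Litman, Silverman, and Tran. For almost all $k$, we reduce the number of exceptional points to $O(q^{1+\epsilon})$.
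\end{abstract}

\section{Introduction}

A surface of degree $(2,2,2)$ in $(\PP^1)^3$ is, in general, a double cover of $\PP^1 \times \PP^1$ in three ways. The covering involutions $\sigma_x, \sigma_y, \sigma_z$ generate an infinite group, and Fuchs, Litman, Silverman, and Tran \cite{FLST} began the study of its orbits on the points over a finite field. The expectation is that nearly all points lie in one orbit unless there is an algebraic reason to the contrary.

The model for this expectation is the Markoff surface $x^2 + y^2 + z^2 = 3xyz$. In 1991, Baragar \cite{Baragar} conjectured that its nonzero $\FF_p$-points make up one orbit. In 2016, Bourgain, Gamburd, and Sarnak \cite{BGS} found an orbit missing only $O_\epsilon(p^\epsilon)$ points, and Chen \cite{Chen} later settled the conjecture for all large $p$. On some related cubic surfaces, de Courcy-Ireland, Litman, and Mizuno \cite{dCLM} found quadratic obstructions to transitivity, and Kingsbury-Neuschotz \cite{KN} has recently determined the number of large orbits in their presence. All these cubic surfaces are fibered in conics. On a K3 surface the fibers have genus one, and it is shown by example in \cite{FLST} that the strategy of \cite{BGS} does not carry over as it stands.

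The main example in \cite{FLST} is the family
\[
  \WW_k : x^2 + y^2 + z^2 + x^2y^2z^2 = kxyz, \qquad k \neq 0.
\]
Let $\Gamma$ be the group of automorphisms of $\WW_k$ generated by
\begin{itemize}
  \item the involutions $\sigma_x, \sigma_y, \sigma_z$, each changing only the named coordinate;
  \item the maps $s_x, s_y, s_z$, each fixing the named coordinate and negating the other two;
  \item the maps $r_x, r_y, r_z$, each fixing the named coordinate and inverting the other two;
  \item the transpositions $\tau_{xy}, \tau_{xz}, \tau_{yz}$.
\end{itemize}
The computations in \cite{FLST} led to the following conjecture, which we give in the form recorded by O'Dorney \cite[Conjecture 1]{OD}.

\begin{conj}\label{conj}
Let $q$ be an odd prime power and $k \in \FF_q^\times$. If $k^4 = 256$ and $q \equiv 1$ mod $8$, then $\Gamma$ has two orbits of size $\frac12 q^2 + o(q^2)$ on $\WW_k(\FF_q)$. Otherwise it has an orbit of size $q^2 + o(q^2)$.
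\end{conj}

In 2022, O'Dorney \cite{OD} accounted for the exceptional case by constructing a double cover of $\WW_4$, which divides the points into two invariant sets of size $\frac12 q^2 + O(q^{3/2})$. This bounds the orbits from above. We supply the matching lower bounds, for every $k$ and in every odd characteristic.

\section{Main theorem}

\begin{thm}\label{thm:main}
Let $q$ be an odd prime power and $k \in \FF_q^\times$.
\begin{enumerate}[$($a$)$]
  \item If $k^4 = 256$ and $q \equiv 1$ mod $8$, then $\WW_k(\FF_q)$ contains two $\Gamma$-orbits of size $\frac12 q^2 + O(q^{2-1/22})$.
  \item Otherwise, $\WW_k(\FF_q)$ contains a $\Gamma$-orbit of size $q^2 + O(q^{2-1/22})$.
\end{enumerate}
In either case, the remaining orbits have $O(q^{2-1/22})$ points altogether. The implied constants are absolute. In particular, Conjecture \ref{conj} is true.
\end{thm}

We will work with the subgroup $\Gamma' \subset \Gamma$ obtained by allowing only cyclic permutations of the coordinates. From \cite{OD} we need the following.

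\begin{thm}[O'Dorney {\cite[Theorems 2 and 4]{OD}}]\label{thm:OD}
Let $q \equiv 1$ mod $4$. The nonsingular points of $\WW_4(\FF_q)$ can be divided into two $\Gamma'$-invariant sets $U_1$, $U_2$ of size $\frac12 q^2 + O(q^{3/2})$. These are $\Gamma$-invariant if $q \equiv 1$ mod $8$, and are exchanged by $\tau_{xy}$ if $q \equiv 5$ mod $8$.
\end{thm}

As in \cite{BGS}, we look for many fibers on which the group is transitive, or nearly so, and then join other points to them. On the fiber over $z$, the map $\sigma_x\sigma_y$ is essentially translation by a point $P_z$ of an elliptic curve $E_z$ (Section \ref{sec:fibers}). We therefore meet a version of the primitive point problem of Lang and Trotter \cite{LT}, whose difficulty is to keep large primes from dividing the index of $\langle P_z \rangle$. Gupta and Murty \cite{GM}, and Hall and Voloch \cite{HV} over function fields, treat these primes by counting linear relations among points, which requires a subgroup of large rank. We have only one point on each fiber, so in Section \ref{sec:order} we use isogenies to bring the points of many fibers onto one curve. Section \ref{sec:good} treats the small primes; the distinction between the cases of the theorem arises at the prime $2$. In Section \ref{sec:sets} we show that an invariant set missing many fibers is small, and complete the proof.

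Throughout, $p$ is the characteristic of $\FF_q$, $F$ is an algebraic closure, and $\nu \in \FF_q$ is a nonsquare. Implied constants may depend on the parameters $\epsilon$ and $r$ where these appear, but never on $k$, $p$, or $q$. We may assume that $q$ is large. Scaling all coordinates by a fourth root of unity in $\FF_q$ identifies the surfaces with $k^4 = 256$, compatibly with $\Gamma$ and $\Gamma'$. So we may also assume that \emph{either $k^4 \neq 256$ or $k = 4$.}

\section{The fibers}\label{sec:fibers}

As a quadratic in $x$, the equation of $\WW_k$ has coefficients $1 + y^2z^2$, $-kyz$, $y^2 + z^2$, which have no common zero on $\PP^1 \times \PP^1$. Thus any two coordinates are shared by at most two points. Put
\[
  \kappa = \frac k4, \qquad \alpha = \frac{z + z^{-1}}2, \qquad \beta = \frac{z - z^{-1}}2, \qquad \lambda = \lambda(z) = \alpha^2 - \kappa^2,
\]
so that $\alpha^2 - \beta^2 = 1$. The map $z \mapsto \lambda$ is a Galois cover of degree $4$, with deck transformations $z \mapsto \pm z^{\pm1}$ and ramification indices at most $2$. Call $z$ \emph{regular} if $\lambda(z) \neq 0, 1, \infty$. At most $10$ points of $\PP^1$ are irregular.

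Let $L_\mu$ denote the Legendre curve $Y^2 = X(X-1)(X-\mu)$. For regular $z$, define
\[
  E_z = L_{\lambda(z)}, \qquad P_z = (\alpha^2, \kappa\alpha\beta) \in E_z.
\]
The duplication formula $X(2R) = (X^2 - \lambda)^2/(4Y^2)$, for $R = (X,Y)$, gives
\begin{equation}\label{eq:2P}
  X(2P_z) = \frac14\left(\frac{\alpha\beta}{\kappa} + \frac{\kappa}{\alpha\beta}\right)^2.
\end{equation}

Let $C_z$ be the fiber of $\WW_k$ with third coordinate $z$. In terms of $v = (1 + z^2x^2)y/z - kx/2$, its equation is
\begin{equation}\label{eq:quartic}
  v^2 = -x^4 + (2 - 4\lambda)x^2 - 1.
\end{equation}
For regular $z$ the quartic has distinct roots, so $C_z$ is smooth of genus one. By Hasse's bound it follows that $\size{\WW_k(\FF_q)} = q^2 + O(q^{3/2})$. There is a map
\[
  \psi \colon C_z \to E_z, \qquad (X, Y) = \left(-\frac{(x - x^{-1})^2}{4},\ \frac{v(x^2 - x^{-2})}{8x}\right),
\]
as one sees from $X - 1 = -(x + x^{-1})^2/4$ and $X - \lambda = v^2/(4x^2)$. Since $\sigma_y$ negates $v$, we have $\psi \circ \sigma_y = -\psi$.

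\begin{lem}\label{lem:fiber}
For regular $z \in \FF_q$, the curve $C_z$ is a torsor under $E_z$ in such a way that $\psi(R + S) = \psi(R) + 2S$. The group $\langle s_z, r_z \rangle$ acts as $E_z[2]$, and $\sigma_x\sigma_y$ acts as translation by a point of $\pm P_z + E_z[2]$.
\end{lem}

\begin{proof}
The map $\psi$ has degree $4$, and it is \'etale because both curves have genus one. It is invariant under $s_z \colon (x,v) \mapsto (-x,-v)$ and $r_z \colon (x,v) \mapsto (1/x, -v/x^2)$. So $\langle s_z, r_z\rangle$ is its deck group and acts freely, hence as the $2$-torsion of the Jacobian $J$ of $C_z$. The isomorphism $J/J[2] \cong J$ given by doubling now identifies $J$ with $E_z$ as stated.

The involutions $\sigma_x$, $\sigma_y$ of $C_z$ have rational quotients, so their product is translation by some $S \in E_z(\FF_q)$. Let $i \in F$ be a square root of $-1$. The point $(x,y) = (0, iz)$ lies in $\psi^{-1}(O)$, and its image under $\sigma_x\sigma_y$ is $(i\kappa/(\alpha\beta), -iz)$. Applying $\psi$ and comparing with \eqref{eq:2P}, we find $X(2S) = X(2P_z)$.
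\end{proof}

Put
\[
  H_z = \langle P_z, E_z[2] \rangle, \qquad m_z = [E_z(\FF_q) : H_z].
\]
Then $C_z(\FF_q)$ consists of $m_z$ orbits of $H_z$, each contained in one orbit of $\Gamma'$.

\section{Points of small order}\label{sec:order}

For $T \geq 1$, let $B(T)$ be the set of regular $z \in \FF_q$ for which $P_z$ has order at most $T$. The goal of this section is the following estimate.

\begin{lem}\label{lem:order}
Let $r \geq 3$ be an integer and $\epsilon > 0$. Then
\[
  \size{B(T)} \ll \frac{q^{1+\epsilon}}{D}, \qquad \text{where } D = \left(\frac{q}{T^{1+2/r}}\right)^{1/(2r+1)}.
\]
\end{lem}

Let $\EE$ be the set of curves $dY^2 = X(X-1)(X-\mu)$ with $d \in \{1, \nu\}$ and $\mu \in \FF_q \setminus \{0,1\}$. We equip each curve of this shape with the basis $(0,0)$, $(1,0)$ of its $2$-torsion, and call an isogeny \emph{marked} if it respects these ordered bases. Any elliptic curve over $\FF_q$ with a rational ordered basis of its $2$-torsion has a marked isomorphism to a member of $\EE$. Over an algebraically closed field, a curve with such a basis has a marked isomorphism to exactly one $L_\mu$, and this isomorphism is unique up to sign.

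\begin{lem}\label{lem:count}
There are $O(q^{1/2+\epsilon})$ curves in $\EE$ with any given number of points. There are $O(q^{1+\epsilon})$ pairs $(E, \Lambda)$ with $E \in \EE$ and $\Lambda$ a cyclic subgroup of $E(\FF_q)$.
\end{lem}

\begin{proof}
The number of isomorphism classes of elliptic curves over $\FF_q$ with trace $a$ is the Kronecker class number of $a^2 - 4q$ in the ordinary case. In the supersingular case it is $O(1)$, or the Kronecker class number of $-4p$, or, if $q$ is a square, $O(p)$ \cite[Theorem 4.6]{Schoof}. All of these are $O(q^{1/2+\epsilon})$, and each $j$-invariant occurs at most $12$ times in $\EE$.

Now write $E(\FF_q) \cong \ZZ/e \times \ZZ/(N/e)$, where $e^2 \mid N$ and $e \mid q - 1$. For each $n \mid N$ there are at most $en/\varphi(n)$ cyclic subgroups of order $n$, so there are $O(eq^\epsilon)$ cyclic subgroups in all. Given $e$, there are $O(\sqrt q/e^2 + 1)$ choices of $N$. As $e \ll \sqrt q$, each $e \mid q-1$ contributes $O(q^{1+2\epsilon})$ pairs, and the divisor bound finishes the proof.
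\end{proof}

We will use Igusa's theorem \cite{Igusa} (see also \cite[Theorem 4.1]{Hall}): for a prime $\ell \nmid 2p$, the Galois group of $L_t[\ell]$ over $F(t)$ is $\SL_2(\FF_\ell)$. In particular, the modular polynomial $\Phi_\ell$ is irreducible over $F$.

\begin{lem}\label{lem:relations}
Let $\ell_1, \dots, \ell_r \leq D$ be distinct primes not dividing $2p$. Let $n_1, \dots, n_r$ be integers, not all zero, with $\size{n_i} \leq M$. Then there are $O(D^{r+1}M^2)$ values of $\mu \in F \setminus \{0,1\}$ for which one can find regular $z_i \in F$ and marked isogenies $\phi_i \colon E_{z_i} \to L_\mu$ of degree $\ell_i$ with
\[
  n_1\phi_1(P_{z_1}) + \dots + n_r\phi_r(P_{z_r}) = O.
\]
\end{lem}

\begin{proof}
Let $K = F(t)$. For a prime $\ell \nmid 2p$, let $\Sigma_\ell \subset L_t(\bar K)$ be the set of points $\phi(P_\zeta)$, where $\zeta \in \bar K$ is regular and $\phi \colon E_\zeta \to L_t$ is marked of degree $\ell$. The kernel of the dual of $\phi$ determines $\lambda(\zeta)$, and it determines $\phi$ up to sign. So $\Sigma_\ell$ is a Galois-stable set of at most $8(\ell+1)$ points, all separable over $K$.

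Fix a place of $\bar K$ above $t = \mu$, and let $\phi_0 \colon E_z \to L_\mu$ be marked of degree $\ell$. The kernel of its dual lifts to a subgroup of $L_t[\ell]$, and the Legendre parameter $\lambda'$ of the quotient by this subgroup reduces to $\lambda(z)$. The equation $\lambda(\zeta) = \lambda'$ reads $\zeta^4 + (2 - 4\kappa^2 - 4\lambda')\zeta^2 + 1 = 0$, so it has a root reducing to $z$. Hence $\phi_0(P_z)$ is the reduction of a point of $\Sigma_\ell$. It is thus enough to count the $\mu$ above which one of the points
\[
  S = n_1R_1 + \dots + n_rR_r, \qquad R_i \in \Sigma_{\ell_i},
\]
reduces to $O$.

We first show that $S \neq O$. Let $\Omega$ be the completion of $\bar K$ at a place above $t = \infty$, with valuation normalized by $\val t = -2$. If $\lambda \in \Omega$ and $\val\lambda < 0$, then $L_\lambda$ is a Tate curve $\Omega^\times/Q^\ZZ$ with $\val Q = -2\val\lambda$, and it has the integral model
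\begin{equation}\label{eq:infty}
  Y_1^2 = X_1(X_1 - \lambda^{-1})(X_1 - 1), \qquad X_1 = X/\lambda,
\end{equation}
whose reduction has a node at $X_1 = 0$. The point $(\lambda, 0)$ avoids the node, so it corresponds to $-1 \in \Omega^\times$. If instead $L_\lambda$ is a Tate curve with $\val\lambda \geq 0$, then $\lambda$ reduces to $0$ or $1$, and $(\lambda,0)$ reduces to the node.

Let $Q$ be the Tate parameter of $L_t$, so that $\val Q = 4$, and consider $\phi(P_\zeta) \in \Sigma_\ell$. Then $E_\zeta$ is a Tate curve with some parameter $Q'$. Either $Q' = Q^\ell$ and $\phi$ is induced by $u \mapsto u^{\pm1}$, or $Q'^{\ell} = Q$ and $\phi$ is induced by $u \mapsto u^{\pm\ell}$. In both cases $-1$ maps to $-1$. Since $\phi$ is marked, it follows that $\val\lambda(\zeta) < 0$, and hence $\val\lambda(\zeta) = -2\ell^{\pm1}$. By \eqref{eq:2P}, we have $\val X_1(2P_\zeta) = \val\lambda(\zeta)$. So $2P_\zeta$ lies in the formal group and corresponds to a unit $u$ with
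\[
  \val(u - 1) = -\tfrac12\val X_1(2P_\zeta) = \ell^{\pm1}.
\]
In characteristic $p$, replacing $u$ by $u^n$, $n \neq 0$, multiplies $\val(u-1)$ by a power of $p$. Therefore, whenever $n_i \neq 0$, the point $2n_iR_i$ corresponds to a unit $u_i$ with $\val(u_i - 1) = p^{a_i}\ell_i^{\pm1}$ for some $a_i \geq 0$. These valuations are positive and pairwise distinct. So $\prod u_i$ is a unit other than $1$, and $2S \neq O$.

Next we bound the height of $S$. Let $h$ be the absolute Weil height on $\bar K$, with $h(t) = 1$. The $j$-invariants of $E_\zeta$ and $L_t$ have the same height, because they are related by the irreducible polynomial $\Phi_\ell$, which has the same degree in each variable. Since $j$ has degree $6$ in the Legendre parameter, $h(\lambda(\zeta)) = 1$. By the duplication formula, the canonical height $\hat h(R) = \lim 4^{-n}h(X(2^nR))$ on any of these curves differs from $h(X(R))$ by at most an absolute constant. As $X(P_\zeta) = \lambda(\zeta) + \kappa^2$, we get $\hat h(\phi(P_\zeta)) = \ell\,\hat h(P_\zeta) \ll \ell$. Since $\hat h$ is a positive semidefinite quadratic form, $h(X(S)) \ll DM^2$.

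A tuple $(R_1, \dots, R_r)$ with $d$ Galois conjugates is defined over an extension of $K$ of degree $d$, in which $X(S)$ has at most $d \cdot h(X(S))$ poles. So its Galois orbit accounts for $O(dDM^2)$ values of $\mu$. There are $O(D^r)$ tuples in all.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
We may assume $D \geq q^\epsilon$; note also that $D \leq q^{1/7}$. Let $\LL$ be the set of primes $\ell \leq D$ not dividing $2p$. Say that $\ell$ \emph{splits} for $z$ if $a^2 - 4q$ is a nonzero square mod $\ell$, where $a$ is the trace of Frobenius on $E_z$. In that case every curve $\FF_q$-isogenous to $E_z$ has exactly two rational subgroups of order $\ell$.

For $\ell \in \LL$, the sum of $\bigl(\frac{a^2-4q}{\ell}\bigr)$ over $a$ mod $\ell$ is $-1$. Hence
\[
  \sum_{\size a \leq 2\sqrt q}\Biggl(\sum_{\ell \in \LL}\left(\frac{a^2-4q}{\ell}\right)\Biggr)^2 \ll \sqrt q\,D + \sum_{\ell \neq \ell'}\left(\frac{\sqrt q}{\ell\ell'} + \ell\ell'\right) \ll \sqrt q\,D.
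\]
Unless $a^2 = 4q$, only $O(\log q)$ primes divide $a^2 - 4q$. So at least a quarter of the primes in $\LL$ split, except for $O(q^{1/2+\epsilon}/D)$ values of $a$. By Lemma \ref{lem:count}, the exceptions account for $O(q^{1+2\epsilon}/D)$ values of $z$. Let $B'$ be what remains of $B(T)$ when they are removed.

For each of the at least $\size{B'}\size{\LL}/4$ pairs $(z, \ell)$ with $z \in B'$ and $\ell \in \LL$ split, choose a marked $\FF_q$-isogeny $\phi \colon E_z \to E$ of degree $\ell$, with $E \in \EE$. Call $(E, \langle\phi(P_z)\rangle)$ the \emph{target} of the pair, and say that this target \emph{receives} $\ell$. Given $E$ and $\ell$, there are at most two choices of $\lambda(z)$ and so at most eight of $z$. A target receiving exactly $m$ primes therefore comes from at most $8m \leq 8r + 8r\binom mr$ pairs. There are $O(q^{1+\epsilon})$ targets by Lemma \ref{lem:count}, so
\begin{equation}\label{eq:targets}
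  \size{B'}\size{\LL} \ll q^{1+\epsilon} + \sum_{\ell_1 < \dots < \ell_r}\#\{\text{targets receiving all of } \ell_1, \dots, \ell_r\}.
\end{equation}
If $(E, \Lambda)$ receives $\ell_1, \dots, \ell_r$, then the corresponding points $\phi_i(P_{z_i})$ all lie in $\Lambda$, which has order at most $T$. By the pigeonhole principle, they satisfy a nontrivial relation with coefficients of size at most $M = \lfloor T^{1/r}\rfloor$. There are $O(T)$ choices of coefficients, so Lemma \ref{lem:relations} leaves $O(D^{r+1}T^{1+2/r})$ choices of $E$. Each carries at most eight targets receiving $\ell_1$. The sum in \eqref{eq:targets} is thus $O(D^{2r+1}T^{1+2/r}) = O(q)$. Since $\size\LL \gg D/\log D$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Good fibers}\label{sec:good}

Call $(k,q)$ \emph{special} if $k = 4$ and $q \equiv 1$ mod $4$. Call a regular $z \in \FF_q$ \emph{good} if $m_z \leq 2$ and, unless $(k,q)$ is special, $C_z(\FF_q)$ lies in a single $\Gamma'$-orbit.

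\begin{lem}\label{lem:good}
For large $q$, at least $q/50$ values of $z$ are good.
\end{lem}

\begin{proof}
We control the primes dividing $m_z$ in turn.

\emph{The prime $2$.} Put $g_1 = 1 - \lambda = \kappa^2 - \beta^2$ and
\[
  g_2 = \begin{cases}
    \lambda & \text{if } k^4 \neq 256, \\
    \beta & \text{if } k = 4,\ q \equiv 1 \bmod 4, \\
    2\beta(\beta+1) & \text{if } k = 4,\ q \equiv 3 \bmod 4.
  \end{cases}
\]
Note that $\lambda = \beta^2$ when $k = 4$. As functions of $z$, the $g_i$ have zeros and poles only at irregular points. Moreover, $g_1$ has a simple zero, and $g_2$ has a simple zero at which $g_1 = 1$. So the equations
\[
  \YY : \quad w_1^2 = \nu g_1, \quad w_2^2 = \nu g_2
\]
define a geometrically connected \'etale Galois cover, of degree $4$, of the regular part of the $z$-line. Its genus is bounded, so $\size{\YY(\FF_q)} = q + O(\sqrt q)$. We claim that a $z$ lying under a point of $\YY(\FF_q)$ is good provided that $m_z$ has no odd prime factor.

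For such a $z$, both $g_1$ and $g_2$ are nonsquares. The descent map $\delta = (X, X-1)$ is an isomorphism from $E_z(\FF_q)/2E_z(\FF_q)$ to $(\FF_q^\times/\FF_q^{\times2})^2$, with
\[
  \delta(0,0) = (\lambda, -1), \qquad \delta(1,0) = (1, 1-\lambda), \qquad \delta(\lambda,0) = (\lambda, \lambda-1).
\]
If $k^4 \neq 256$, these classes generate. So $E_z[2]$ is the whole $2$-part of $E_z(\FF_q)$, and $m_z = 1$.

If $k = 4$, then $\delta(E_z[2])$ is the subgroup with trivial first coordinate. We find a rational point $S$ of order $4$ with $X(S)$ a nonsquare. When $q \equiv 1$ mod $4$, take a half of $(0,0)$; then $X(S) = \pm\beta$. When $q \equiv 3$ mod $4$, we have $\lambda - 1 = \gamma^2$ with $\gamma \in \FF_q$, and we take a half of $(\lambda, 0)$. For a suitable sign of $\gamma$ we have $X(S) = \beta(\beta+\gamma)$, and $g_2X(S) = \beta^2(\beta + 1 + \gamma)^2$. In both cases $S$ and $E_z[2]$ generate the $2$-part of $E_z(\FF_q)$, which therefore has order $8$. Hence $m_z \leq 2$.

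It remains to join the orbits of $H_z$ when $k = 4$ and $q \equiv 3$ mod $4$. Take $R \in C_z(\FF_q)$ with $x \neq 0, \pm1, \infty$. Then $X(\psi(R))$ is a nonsquare, whereas the first coordinate of $\delta$ is trivial on $H_z$. So $\psi(R) \notin H_z$. By Lemma \ref{lem:fiber} and the relation $\psi\circ\sigma_y = -\psi$, the difference $\sigma_y(R) - R$ lies in $-\psi(R) + E_z[2]$. Thus $R$ and $\sigma_y(R)$ lie in different $H_z$-orbits, and the claim is proved.

For each odd prime $\ell$, we now bound the number $N_\ell$ of points of $\YY(\FF_q)$ at which $\ell \mid m_z$.

\emph{Odd primes $\ell \neq p$.} Regard $E_z$ as an elliptic surface over $F$. Its singular fibers are of types $I_2$ and $I_4$ (use \eqref{eq:infty} at $z = 0, \infty$), and its discriminant has degree $24$. The section $P_z$ does not meet the zero section, and since $X(P_z) = \lambda + \kappa^2$, it avoids the node of every singular fiber. Shioda's formula \cite[Theorem 8.6]{Shioda} says here that a nonzero section $R$ has height $4 + 2(R \cdot O) - \sum i(n-i)/n$, with one term for each fiber $I_n$, where $R$ meets the $i$th component. So $P_z$ has height $4$, and all heights lie in $\frac14\ZZ$. Therefore $P_z$ is not divisible by $\ell$ over $F(z)$.

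The Galois group $G$ of $\ell^{-1}P_z$ over $F(z)$ is a subgroup of $\FF_\ell^2 \rtimes \SL_2(\FF_\ell)$. Both this affine group and $\SL_2(\FF_\ell)$ are generated by elements of order $\ell$, so neither can shrink under a Galois base change of degree $4$. By Igusa's theorem, then, $G$ surjects onto $\SL_2(\FF_\ell)$. If this map were injective, the element above $-1$ would be central, and its unique fixed point would be a rational point of $\ell^{-1}P_z$. So $G$ contains a nonzero translation, and hence is the full affine group. The same then holds over $F(\YY)$. This extension is unramified over $\YY$, and it is tame at the remaining places by Tate uniformization. Consequently its subcovers of degree $d$ have genus $O(d)$.

If $\ell \mid m_z$, then either all of $E_z[\ell]$ is rational, or $\ell^{-1}P_z$ contains exactly $\ell$ rational points. In the first case, we obtain $\ell^3 - \ell$ rational points on the cover of $\YY$, of degree $\ell^3 - \ell$, that parametrizes bases of $E_z[\ell]$ with a fixed Weil pairing in $\FF_q$. In the second, we obtain $\ell^2 - \ell$ rational points on the cover, of degree $\ell^4 - \ell^2$, that parametrizes ordered pairs of distinct points of $\ell^{-1}P_z$. Both covers are geometrically connected, so Weil's bound gives
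\begin{equation}\label{eq:ell}
  N_\ell \leq \left(\frac1{\ell^3-\ell} + \frac1{\ell^2-\ell}\right)q + O(\ell^2\sqrt q).
\end{equation}

\emph{The prime $p$.} We show that
\begin{equation}\label{eq:p}
  N_p \leq \tfrac12 q + O(p\sqrt q).
\end{equation}
Let $\eta(\lambda)$ be the coefficient of $X^{p-1}$ in $(X(X-1)(X-\lambda))^{(p-1)/2}$. This polynomial has degree $(p-1)/2$ and simple roots, none equal to $0$ or $1$. Also, $p$ divides $\size{E_z(\FF_q)}$ if and only if $\eta(\lambda)$ is a nonzero $(p-1)$st power in $\FF_q$ \cite[Theorem V.4.1 and its proof]{Silverman}. On $\YY$, the function $\eta$ has $O(p)$ zeros, each of order $1$ or $2$. So its character sum over $\YY(\FF_q)$ is $O(p\sqrt q)$ for every multiplicative character of order greater than $2$. This gives $N_p \leq 2q/(p-1) + O(p\sqrt q)$, which suffices for $p \geq 5$.

For $p = 3$ we use the simplest case of Voloch's $p$-descent \cite{Voloch}. Here $\eta = -(1+\lambda)$. The $Y$-coordinates of the three points of $E_z$ on a line of slope $w$ add up to $w^3 - \eta w$. So $Y$ induces a homomorphism from $E_z(\FF_q)$ to $\FF_q/\{w^3 - \eta w : w \in \FF_q\}$. If $3 \mid m_z$, then $\eta$ is a nonzero square, and $P_z \in 3E_z(\FF_q)$ because the $3$-part of $E_z(\FF_q)$ is cyclic. Hence the equation $w^3 - \eta w = Y(P_z)$, that is,
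\[
  w^3 + (z^2 + z^{-2} - \kappa^2)\,w = \kappa(z^2 - z^{-2}),
\]
has three roots in $\FF_q$. A root in $F(z)$ would, by inspection of its poles, have the form $c_1z + c_0 + c_{-1}z^{-1}$. The coefficients of $z^2$ and $z^{-2}$ would then give $c_0 = \kappa$ and $c_0 = -\kappa$, which is impossible. So the cubic is irreducible over $F(z)$, and hence over its quartic extension $F(\YY)$. It defines a curve of bounded genus, and $N_3 \leq q/3 + O(\sqrt q)$.

\emph{Conclusion.} We apply \eqref{eq:ell} and \eqref{eq:p} to the odd primes up to $q^{1/7}$. The error terms add up to $O(q^{13/14})$. The coefficients of $q$ in \eqref{eq:ell}, even summed over all odd integers $\ell \geq 3$, add up to $\frac74 - 2\log 2 < \frac25$. If $m_z$ has a prime factor exceeding $q^{1/7}$, then $z \in B(2q^{6/7})$, and this set has size $o(q)$ by Lemma \ref{lem:order} with $r = 13$. So at least $(\frac1{10} - o(1))q$ points of $\YY(\FF_q)$ lie over good values of $z$, and at most four lie over each.
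\end{proof}

\section{Invariant sets}\label{sec:sets}

A $\Gamma'$-invariant set $A \subseteq \WW_k(\FF_q)$ has the same projection $\pi(A) \subseteq \PP^1(\FF_q)$ to each of the three coordinates. Call $A$ \emph{narrow} if $\size{\pi(A)} \leq 0.999\,q$.

\begin{lem}\label{lem:narrow}
There is an absolute constant $c \geq 1$ such that, if $A$ is nonempty and narrow and $N = \size{\pi(A)}$, then
\begin{equation}\label{eq:self}
  N \leq 2\,\size{B(cN^{1/2}q^{1/4})} + 20.
\end{equation}
Moreover, $N \ll q^{1-1/200+\epsilon}$ and $\size A \ll q^{2-1/22}$.
\end{lem}

\begin{proof}
We begin with a character sum, estimated by way of the Lang isogeny as in \cite{KS}. Let $z, z' \in \FF_q$ be regular with $\lambda(z) \neq \lambda(z')$. By \eqref{eq:quartic}, the maps from $C_z$ and $C_{z'}$ to the $x$-line have disjoint branch loci, so their fiber product $Z$ is a smooth, geometrically connected curve of genus $5$. Choose rational origins to identify the two fibers with $E_z$ and $E_{z'}$. The Lang isogenies $\mathrm{Frob} - 1$ are \'etale, so their composites with the maps to the $x$-line again have disjoint branch loci. As $\PP^1_F$ is simply connected, the fiber product of these composites is geometrically connected. It is an \'etale cover of $Z$ with group $E_z(\FF_q) \times E_{z'}(\FF_q)$, in which the Frobenius element at a rational point $(R, R')$ is $(R,R')$. Weil's bound now gives
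\begin{equation}\label{eq:weil}
  \Biggl\lvert\sum_{(R,R') \in Z(\FF_q)}\chi(R)\chi'(R')\Biggr\rvert \leq 8\sqrt q
\end{equation}
for any characters $\chi$, $\chi'$ that are not both trivial.

The set $A_z = A \cap C_z$ is a union of $n_z = \size{A_z}/\size{H_z}$ cosets of $H_z$. Its indicator function is a linear combination of $m_z$ characters. By Parseval's identity and Cauchy--Schwarz, the absolute values of the coefficients add up to at most $\sqrt{n_z}$. Using \eqref{eq:weil} and $\size{Z(\FF_q)} = q + O(\sqrt q)$, we see that the number of pairs in $A_z \times A_{z'}$ with equal $x$-coordinates is
\begin{equation}\label{eq:pairs}
  \frac{\size{A_z}\size{A_{z'}}}{q} + O\bigl(\sqrt{q\,n_zn_{z'}}\bigr).
\end{equation}

Given $T \geq 1$, let $\cS$ be the set of regular elements of $\pi(A) \setminus B(T)$, and let $a = \sum_{z \in \cS}\size{A_z}$. Since $\size{H_z} > T$ on $\cS$, we have
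\[
  a \geq \size\cS T, \qquad \Biggl(\sum_{z\in\cS}\sqrt{n_z}\Biggr)^2 \leq \frac{\size\cS a}{T}.
\]
Count the ordered pairs of points of $\bigcup_{z\in\cS}A_z$ with equal $x$-coordinates. As these coordinates lie in $\pi(A)$, there are at least $a^2/N$ such pairs. At most $8a$ of them have $\lambda(z) = \lambda(z')$, and \eqref{eq:pairs} applies to the rest. Thus
\[
  \frac{a^2}N \leq \frac{a^2}q + O\left(a + \frac{\sqrt q\,\size\cS a}{T}\right).
\]
Since $A$ is narrow, this yields
\begin{equation}\label{eq:sieve}
  \size\cS T \leq a \ll N + \frac{N\size\cS\sqrt q}{T}.
\end{equation}

First take $T = cN^{1/2}q^{1/4}$. The last term of \eqref{eq:sieve} equals $\size\cS T/c^2$, so for large $c$ we get $\size\cS T \ll N$, and then $\size\cS \leq N/2$. As $N \leq \size\cS + \size{B(T)} + 10$, this proves \eqref{eq:self}. Here $T \ll q^{3/4}$, so Lemma \ref{lem:order} with $r = 12$ gives $N \ll q^{1-1/200+\epsilon}$.

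Next take $T = q^{0.5355}$. By \eqref{eq:sieve} and the bound just proved,
\[
  a \ll q + N^2q^{-0.0355} \ll q^{2-0.0455+2\epsilon}.
\]
By cyclic symmetry, at most $3a$ points of $A$ have a coordinate in $\cS$. Every coordinate of the remaining points is irregular or in $B(T)$. By Lemma \ref{lem:order} with $r = 5$, the number of these points is at most
\[
  2\bigl(\size{B(T)} + 10\bigr)^2 \ll q^{2 - 0.5006/11 + 2\epsilon}.
\]
Both $0.0455$ and $0.5006/11$ exceed $1/22$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(k,q)$ is special, let $U$ be either of the sets $U_1$, $U_2$ of Theorem \ref{thm:OD}. Otherwise let $U = \WW_k(\FF_q)$. We claim that $U$ contains a $\Gamma'$-orbit $\OO$ such that $U \setminus \OO$ is narrow.

An invariant set that is not narrow meets all but at most $q/1000 + 1$ of the fibers $C_z$. In the special case, Lemma \ref{lem:narrow} shows that $U_1$ and $U_2$ are not narrow, and a good fiber meeting both consists of one $H_z$-orbit from each. So in all cases, Lemma \ref{lem:good} provides a set $\mathcal G$ of at least $q/50 - 2(q/1000+1)$ values of $z$ for which $U \cap C_z$ has at least $q/3$ points and lies in a single $\Gamma'$-orbit.

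Let $\OO$ be this orbit for one element of $\mathcal G$. Its points have at least $q/6$ distinct $x$-coordinates, so $\OO$ is not narrow, by Lemma \ref{lem:narrow}. Hence, for all but at most $q/1000+1$ of the $z \in \mathcal G$, the orbit $\OO$ meets $U \cap C_z$ and therefore contains it. Thus $U \setminus \OO$ misses at least $q/50 - 3(q/1000+1)$ fibers. This proves the claim, and Lemma \ref{lem:narrow} gives
\[
  \size{U \setminus \OO} \ll q^{2-1/22}.
\]

If $(k,q)$ is not special, this proves (b). If it is special, we have found $\Gamma'$-orbits $\OO_1 \subseteq U_1$ and $\OO_2 \subseteq U_2$ of size $\frac12q^2 + O(q^{2-1/22})$. For $q \equiv 1$ mod $8$ they lie in different $\Gamma$-orbits, which proves (a). For $q \equiv 5$ mod $8$, the sets $\tau_{xy}(\OO_1)$ and $\OO_2$ each fill more than half of $U_2$, so they meet. Then $\OO_1 \cup \OO_2$ lies in one $\Gamma$-orbit, which proves the remaining case of (b).
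\end{proof}

\section{Refinements}

The proof has also determined the large orbits of the smaller group.

\begin{thm}
Theorem \ref{thm:main} remains true when $\Gamma$ is replaced by $\Gamma'$ and the condition $q \equiv 1$ mod $8$ is replaced by $q \equiv 1$ mod $4$.
\end{thm}

We do not expect the exponent $2 - 1/22$ to be sharp. It cannot be lowered below $1$: if $q = q_0^2$ and $k \in \FF_{q_0}$, then $\WW_k(\FF_{q_0})$ is an invariant set with about $q$ points. We have not been able to approach the exponent $1$ for every $k$, but we can do so for almost every $k$.

\begin{thm}
Let $\epsilon > 0$ and let $q$ be an odd prime power. For all but $O(q^{1-\epsilon/5} + 1)$ values of $k \in \FF_q^\times$, a single $\Gamma'$-orbit contains all but $O(q^{1+\epsilon})$ points of $\WW_k(\FF_q)$.
\end{thm}

\begin{proof}
Write $B_k(T)$ to show the dependence on $k$, and put $\rho_k = \sup_{T \geq 1}\size{B_k(T)}/T$. The pair $(E_z, P_z)$ determines $\alpha^2$ and $\kappa^2$, so it arises from at most eight pairs $(k,z)$. By Lemma \ref{lem:count}, the curves in $\EE$ have $O(Tq^{1+\epsilon/40})$ rational points of order at most $T$ in all. So $\sum_k\size{B_k(T)} \ll Tq^{1+\epsilon/40}$. Summing over the $O(\log q)$ relevant powers $T$ of $2$, we get $\sum_k\rho_k \ll q^{1+\epsilon/20}$. Hence $\rho_k \leq q^{\epsilon/4}$ for all but $O(q^{1-\epsilon/5})$ values of $k$.

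Take such a $k$ with $k^4 \neq 256$. The complement $A$ of the large $\Gamma'$-orbit was shown above to be narrow. If it is nonempty, \eqref{eq:self} gives $N \ll q^{\epsilon/4}N^{1/2}q^{1/4}$ for $N = \size{\pi(A)}$. Therefore $\size A \leq 2N^2 \ll q^{1+\epsilon}$.
\end{proof}

\end{document}
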